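\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[text={15.4cm,22cm},centering]{geometry}
\usepackage{amsfonts,latexsym,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{fact}{Fact}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{corollary}[fact]{Corollary}
\newtheorem{definition}[fact]{Definition}
\newtheorem{proposition}[fact]{Proposition}
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{example}[fact]{Example}
\newenvironment{proof}[1][Proof]{\emph{#1.} }{\hfill{$\Box$}\medskip}

\newcommand{\F}{\mathbb{Z}_2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\CSP}{\mathsf{CSP}}
\newcommand{\LIN}{\mathsf{LIN}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mA}{\mathfrak{A}}
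\newcommand{\mB}{\mathfrak{B}}
\newcommand{\mD}{\mathfrak{D}}
\newcommand{\mH}{\mathfrak{H}}
\newcommand{\Lk}{L^k_{\infty\omega}}
\newcommand{\Lw}{L^\omega_{\infty\omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Inexpressibility for quantifiers closed under\\ partial Maltsev and edge polymorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dawar and Hella proved that finite variable infinitary logic with all quantifiers closed under a partial near-unanimity operation fails to express some polynomial-time property. They asked for an inexpressibility result for quantifiers closed under the partial Maltsev operation. We give one, with no bound on the arity of the quantifiers or the number of variables: the logic misses a polynomial-time property of binary structures. More generally, the logic of the partial $\ell$-edge operation, which subsumes both cases, misses a polynomial-time property of the optimal arity $\ell$. Polynomial time is also missed for every non-trivial condition on an operation with at most $30$ arguments. If the arity of the quantifiers is bounded, we determine exactly which conditions reduce expressive power. Finally, we show that Maltsev-closed quantifiers define every constraint satisfaction problem with a weak near-unanimity polymorphism, and we classify the Boolean and graph colouring problems that they define. In particular, they do not define $3$-colourability.
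\end{abstract}

\section{Introduction}

A generalized quantifier gives a logic oracle access to a class of finite structures. An inexpressibility result for a large collection of quantifiers therefore rules out many reductions at once. The model for such results is Hella's theorem~\cite{Hella96} that the finite variable infinitary logic $\Lw(\bQ_r)$ with all quantifiers of arity at most $r$ does not contain polynomial time. Once the bound on the arity is dropped, some other restriction must take its place, or every class becomes definable. One can, for instance, allow only constraint satisfaction problems (CSP) with templates of bounded size~\cite{Hella23}.

Dawar and Hella~\cite{DH} proposed a restriction taken from the algebraic theory of CSP. A system of identities determines a family $\cP$ of partial operations, and $\bQ_\cP$ consists of the quantifiers whose defining classes are closed under applying these operations to the relations. Their main theorem concerns the $\ell$-ary near-unanimity family $\cN_\ell$: solvability of linear equations over $\F$ with $\ell$ variables per equation is not definable in $\Lw(\bQ_{\cN_\ell})$. They left open whether any class at all is undefinable in $\Lw(\bQ_\cM)$, where $\cM$ is the Maltsev family. The difficulty is that linear equations are themselves $\cM$-closed, so the logic distinguishes the usual structures of Cai, F\"urer and Immerman (CFI)~\cite{CFI92}.

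The closest later work is by Dawar, Hella and Pago~\cite{DHP}. They established arity hierarchies inside $\bQ_{\cN_\ell}$ and $\bQ_\cM$, and showed that $\cM$-closed quantifiers are weaker than arbitrary ones when both the arity and the number of variables are limited to the same number $k$. They posed as an open problem a lower bound for arity $k$ and an unbounded number of variables.

We remove both bounds. For each $d\ge2$ we consider a polynomial-time class $\LIN_d$ of structures of arity $d$. It describes solvable linear systems whose unknowns are indexed by $d$-tuples of elements. We prove that $\LIN_d$ is not definable in $\Lw(\bQ_\cP)$ whenever $\cP$ fails to preserve the solution set of some polynomial equation over $\F$ of degree at most four in $d$ variables (Theorem~\ref{main}). With $d=2$ this answers the questions of~\cite{DH} and~\cite{DHP}. With $d=\ell$ it applies to the $\ell$-edge family $\cE_\ell$, whose logic properly contains those of $\cM$ and $\cN_\ell$ for $\ell\ge3$, and so strengthens the hierarchy theorem of~\cite{DH}. It also applies to every non-trivial family of operations with at most $30$ arguments. We do not know whether every non-trivial family misses a polynomial-time property. For quantifiers of bounded arity we have a complete answer: the $\cP$-closed quantifiers of arity at most $r$ are weaker than $\bQ_r$ precisely when some $r$-ary relation is not preserved by $\cP$ (Theorem~\ref{bounded}).

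The proof keeps the global shape of the CFI construction, but no element of the structure represents the bit carried by an edge. The bit is the value of a polynomial at the sum of $d$ vectors, and each vector is a separate element. The polynomial has so many affine symmetries that every short tuple can be recovered, by one application of the partial operation, from tuples that see the opposite bit. Section~\ref{sec:gadgets} constructs these gadgets and Section~\ref{sec:CFI} assembles them.

In Section~\ref{sec:CSP} we turn to CSP. We show that $\ell$-SAT is not definable with $\cE_\ell$-closed quantifiers, and that $\mH$-colouring is definable with $\cM$-closed quantifiers only if the graph $\mH$ is bipartite or has a loop. In the other direction, we deduce from a theorem of Zhuk~\cite{Zhuk20} that $\Lw(\bQ_\cM)$ defines every CSP on the tractable side of the Bulatov--Zhuk dichotomy. Thus, in contrast to the near-unanimity case, a polynomial-time witness cannot be a finite-template CSP unless $\mathrm{P}=\mathrm{NP}$. The two directions together classify the Boolean templates.

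\section{Preliminaries}

Structures are finite and relational, and the universe of $\mA$ is $A$. We write $\mA\le\mB$ if $A=B$ and each relation of $\mA$ is contained in the corresponding relation of $\mB$. We put $[n]=\{1,\ldots,n\}$, write $\sd$ for symmetric difference, and denote the two-element field by $\F$. The \emph{degree} of a function $\F^d\to\F$ is the degree of the multilinear polynomial representing it.

\subsection{Generalized quantifiers}

Let $\cK$ be an isomorphism-closed class of structures with relations of arities $r_1,\ldots,r_t$. The quantifier $Q_\cK$ has \emph{arity} $\max_j r_j$. It forms formulas $Q_\cK\vec y_1,\ldots,\vec y_t\,\cI$, where $\cI=(\psi_1,\ldots,\psi_t)$ and $\vec y_j$ consists of $r_j$ distinct variables. Such a formula holds in $\mA$ under an assignment $\alpha$ if $\cK$ contains the structure $\cI(\mA,\alpha)$ with universe $A$ and relations $\{\vec a\mid(\mA,\alpha[\vec a/\vec y_j])\models\psi_j\}$.

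For a collection $\bQ$ of quantifiers, $\Lk(\bQ)$ is the $k$-variable infinitary logic extended by $\bQ$, and $\Lw(\bQ)=\bigcup_k\Lk(\bQ)$. The collection of all quantifiers of arity at most $r$ is $\bQ_r$. Only quantifiers in $\bQ_k$ can occur in a formula with $k$ variables.

\subsection{CSP and polymorphisms}

The class $\CSP(\mB)$ consists of the structures with a homomorphism to the \emph{template} $\mB$. A \emph{core} is a structure all of whose endomorphisms are automorphisms; every template can be replaced by a core without changing its CSP. A \emph{polymorphism} of $\mB$ is a homomorphism $f\colon\mB^n\to\mB$. It is \emph{idempotent} if $f(a,\ldots,a)=a$ for all $a$. It is a \emph{weak near-unanimity} (WNU) operation if $n\ge2$ and $f(b,a,\ldots,a)=f(a,b,a,\ldots,a)=\cdots=f(a,\ldots,a,b)$ for all $a,b$. The problem $\CSP(\mB)$ is in polynomial time if $\mB$ has a WNU polymorphism, and is NP-complete otherwise~\cite{Bulatov17,Zhuk20}.

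\section{Partial polymorphisms}

We recall the framework of~\cite{DH}. An $n$-ary \emph{family} $\cP$ has a partial function $p_A\colon A^n\to A$ for each finite set $A$. It is \emph{projective} if $p_A(a_1,\ldots,a_n)=a$ implies $p_B(f(a_1),\ldots,f(a_n))=f(a)$ for every function $f\colon A\to B$. These are the families given by identities of the form $p(x_{i_1},\ldots,x_{i_n})=x_j$. \emph{Throughout the paper, families are projective and defined on at least one tuple.} Hence $p_A(a,\ldots,a)=a$ always holds. A family is \emph{trivial} if there is an $m$ such that every $p_A$ is a restriction of the $m$th projection.

We write $\hat p$ for the coordinatewise application of $p_A$ to $n$ tuples. For $R\subseteq A^r$, let $p(R)$ be the set of defined values of $\hat p$ on tuples from $R$. The family \emph{preserves} $R$ if $p(R)\subseteq R$, and $\Gamma_\cP(R)$ is the least superset of $R$ that it preserves. These notions are applied to structures relation by relation.

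\begin{definition}[\cite{DH}]
The quantifier $Q_\cK$ is \emph{$\cP$-closed} if $\mB\in\cK$ and $\mA\le\mB\cup p(\mB)$ imply $\mA\in\cK$. The collection of these quantifiers is $\bQ_\cP$.
\end{definition}

By iteration, a $\cP$-closed quantifier satisfies
\begin{equation}\label{closure}
\mB\in\cK\ \text{ and }\ \mA\le\Gamma_\cP(\mB)\quad\Longrightarrow\quad\mA\in\cK.
\end{equation}
We also use the fact, proved in~\cite{DH}, that $Q_{\CSP(\mB)}$ is $\cP$-closed whenever $\cP$ preserves $\mB$.

\begin{example}\label{families}
Each of the following operations is defined only on the tuples listed.

(a) The \emph{Maltsev family} $\cM$ is given by $M(a,b,b)=M(b,b,a)=a$.

(b) For $\ell\ge3$, the \emph{near-unanimity family} $\cN_\ell$ is $\ell$-ary, and takes the value $a$ if at least $\ell-1$ arguments equal $a$.

(c) For $\ell\ge2$, the \emph{edge family} $\cE_\ell$ is $(\ell+1)$-ary. It takes the value $a$ on each tuple with $b$ in the positions in $J$ and $a$ elsewhere, where $J$ is one of $\{1,2\},\{1,3\},\{4\},\ldots,\{\ell+1\}$.
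\end{example}

The edge identities are due to Berman et al.~\cite{BIMMVW}, and the partial edge operations were studied by Lagerkvist and Wahlstr\"om~\cite{LW}. Wherever the edge operation is defined on $(a_1,\ldots,a_{\ell+1})$, it agrees with $M(a_2,a_1,a_3)$. For $\ell\ge3$ it also agrees with the near-unanimity operation on its last $\ell$ arguments, and with the $(\ell-1)$-edge operation on its first $\ell$ arguments. Consequently
\[
\bQ_{\cE_2}=\bQ_\cM\qquad\text{and}\qquad \bQ_\cM\cup\bQ_{\cN_\ell}\cup\bQ_{\cE_{\ell-1}}\subseteq\bQ_{\cE_\ell}\quad(\ell\ge3).
\]

We measure a family by the Boolean equations that it fails to preserve.

\begin{definition}
A family \emph{violates} $f\colon\F^d\to\F$ if it does not preserve the relation $f^{-1}(1)$. We let $\bV_d$ be the union of the collections $\bQ_\cP$ over all families $\cP$ that violate some function $\F^d\to\F$ of degree at most four.
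\end{definition}

Suppose that the $n$-ary family $\cP$ violates $f$. By projectivity, $\hat p$ commutes with translations of $\F^d$. After translating $f$, which does not change its degree, we therefore have $\eps^1,\ldots,\eps^n\in\F^d$ with
\begin{equation}\label{witness}
\hat p(\eps^1,\ldots,\eps^n)=\vec0,\qquad f(\vec0)=0,\qquad f(\eps^1)=\cdots=f(\eps^n)=1 .
\end{equation}

\begin{lemma}\label{violate}
(a) $\bQ_{\cE_\ell}\subseteq\bV_\ell$ for every $\ell\ge2$.

(b) A non-trivial $n$-ary family $\cP$ violates a function of $n$ variables. If $n\le30$, then $\bQ_\cP\subseteq\bV_n$.
\end{lemma}

\begin{proof}
(a) Let $u_1,\ldots,u_\ell$ be the unit vectors of $\F^\ell$. The edge operation maps $u_1+u_2,u_1,\ldots,u_\ell$ to $\vec0$, so it violates $\eps_1\eps_2+\eps_1+\cdots+\eps_\ell$.

(b) For each $m\in[n]$ there is a tuple on which the operation is defined and differs from the $m$th argument. Sending the value to $0$ and all other elements to $1$ gives a Boolean tuple with value $0$ and $m$th entry $1$. Use these $n$ tuples as the columns of a matrix. Its rows $\eps^1,\ldots,\eps^n$ are non-zero and $\hat p$ maps them to $\vec0$. Hence $\cP$ violates the disjunction of $n$ variables.

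On a non-empty set of non-zero vectors, a random linear form takes the value $1$ on half of the set on average, while the zero form never does. So some linear form takes the value $1$ on more than half of the set. Starting from at most $30$ rows, we can thus choose linear forms $\lambda_1,\ldots,\lambda_4$ that leave successively at most $14$, $6$, $2$ and $0$ rows on which all chosen forms vanish. Then $\cP$ violates $1+\prod_j(1+\lambda_j)$.
\end{proof}

The next lemma repeats, for general families, an argument given for $\cN_\ell$ in~\cite{DH}, where its last step is credited to Imhof.

\begin{lemma}\label{no-violation}
If $\cP$ violates no function of $r$ variables, then $\Lw(\bQ_\cP\cap\bQ_r)\equiv\Lw(\bQ_r)$.
\end{lemma}

\begin{proof}
Suppose that $\vec a=\hat p(\vec a_1,\ldots,\vec a_n)$ is an $r$-tuple different from every $\vec a_m$. In each coordinate send the entry of $\vec a$ to $0$ and everything else to $1$. This shows that $\cP$ violates the disjunction of $r$ variables. Hence $\cP$ preserves all relations of arity $r$ and, by repeating a coordinate, all relations of smaller arity. So every class of arity at most $r$ that is closed downwards under $\le$ defines a $\cP$-closed quantifier.

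Given $Q_\cK\in\bQ_r$, consider the structures $(A,R_1,\ldots,R_t,R'_1,\ldots,R'_t)$ in which $R_j\cap R_j'=\emptyset$ for all $j$, and either $(A,R_1,\ldots,R_t)\in\cK$ or some $R'_j$ is not the complement of $R_j$. This class is closed downwards. Its quantifier, applied to $\psi_1,\ldots,\psi_t,\lnot\psi_1,\ldots,\lnot\psi_t$, simulates $Q_\cK$.
\end{proof}

\section{Gadgets for $\cP$-closed quantifiers}\label{sec:gadgets}

In this section we construct the objects that replace the pairs of elements on the edges of a CFI structure. We fix $d\ge2$.

\begin{definition}\label{gadget}
A \emph{gadget with $d$ sides} consists of a finite non-empty set $X$, a permutation group $G$ on $X$ and a function $\varphi\colon X^d\to\F$. A \emph{switch} is a tuple $g=(g_1,\ldots,g_d)\in G^d$ such that
\[
\varphi(g_1(x_1),\ldots,g_d(x_d))=\varphi(x_1,\ldots,x_d)+1\qquad\text{for all }x_1,\ldots,x_d\in X.
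\]
The gadget is \emph{$r$-flexible} for an $n$-ary family $\cP$ if, for all $S_1,\ldots,S_d\subseteq X$ with $\sum_i|S_i|\le r$, there are switches $g^1,\ldots,g^n$ such that
\[
p_X(g^1_i(x),\ldots,g^n_i(x))=x\qquad\text{for all }i\in[d]\text{ and }x\in S_i.
\]
\end{definition}

No switch can fix a point on every side. Flexibility says that the partial operation can nevertheless undo the effect of $n$ suitably chosen switches on any $r$ points.

\subsection{One point on each side}

The first gadget works for every family that violates some function, but only for $r=d$. It uses valuation functions, in the manner of Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril's constructions for extending partial automorphisms~\cite{HKN}.

\begin{lemma}\label{small-gadget}
There is a gadget with $d$ sides that is $d$-flexible for every family violating a function of $d$ variables.
\end{lemma}

\begin{proof}
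Let $X$ consist of the pairs $(b,\gamma)$ with $b\in\F$ and $\gamma\colon\F^{d-1}\to\F$, and let $G$ be the symmetric group on $X$. Writing $\vec b_{-i}$ for $\vec b$ without its $i$th entry, put
\[
\varphi((b_1,\gamma_1),\ldots,(b_d,\gamma_d))=\textstyle\sum_i\gamma_i(\vec b_{-i}).
\]

We first show that if $\varphi(\vec x')=\varphi(\vec x)+1$, then some switch maps $\vec x$ to $\vec x'$. For $\vec\delta\in\F^d$, applying $(b,\gamma)\mapsto(b+\delta_i,\gamma(\cdot+\vec\delta_{-i}))$ on each side $i$ preserves $\varphi$. So we may assume that $x_i=(b_i,\gamma_i)$ and $x'_i=(b_i,\gamma'_i)$. Choose functions $\theta_i\colon\F^d\to\F$ with $\sum_i\theta_i=1$ everywhere, and with $\theta_i(\vec c)=(\gamma_i+\gamma_i')(\vec c_{-i})$ whenever $c_i=b_i$. These requirements are compatible at $\vec c=\vec b$ by assumption, and elsewhere because some $\theta_i(\vec c)$ is not prescribed. On side $i$, the desired switch sends $(c_i,\gamma)$ to $(c_i,\gamma')$, where $\gamma'(\vec c_{-i})=\gamma(\vec c_{-i})+\theta_i(\vec c)$.

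Now let $\sum_i|S_i|\le d$. If some $S_i$ is empty, let every $g^m$ add $1$ to $\gamma$ on side $i$ and fix the other sides. Otherwise $S_i=\{x^0_i\}$ for each $i$, say $x^0_i=(b_i,\gamma_i)$. We choose points $x^1_i=(b_i+1,\gamma'_i)$, and write $\vec x^{\,\eps}=(x_1^{\eps_1},\ldots,x_d^{\eps_d})$ for $\eps\in\F^d$. If $\eps_i=1$, the entry $\gamma'_i((\vec b+\eps)_{-i})$ occurs in $\varphi(\vec x^{\,\eps})$ and in no other of these $2^d$ sums. Hence the $\gamma_i'$ can be chosen so that $\varphi(\vec x^{\,\eps})=\varphi(\vec x^{\,0})+1$ for all $\eps\ne\vec0$. Take $\eps^1,\ldots,\eps^n$ as in~\eqref{witness}, and let $g^m$ be a switch mapping $\vec x^{\,0}$ to $\vec x^{\,\eps^m}$. Projectivity, applied to the map $c\mapsto x_i^c$, gives the required equation.
\end{proof}

\subsection{Arbitrarily many points}

For unbounded arity we need $r$ to be arbitrarily large while $d$ stays fixed. Let $Y=\F^N\times\F^N$ carry the quadratic form $q(u,u')=u\cdot u'$, and let $\beta(y,y')=q(y+y')+q(y)+q(y')$ be the associated bilinear form.

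\begin{lemma}\label{embed}
Let $W\subseteq Y$ be a subspace of codimension at most $t$, where $N\ge2t+2^d$, and let $\delta\in\{1,2\}$. If $f\colon\F^d\to\F$ has degree at most $2\delta$ and $f(\vec0)=0$, then $f=q\circ\eta$ for a map $\eta\colon\F^d\to W$ with $\eta(\vec0)=0$ whose coordinates have degree at most $\delta$.
\end{lemma}

\begin{proof}
The subspaces $\{u\mid(u,0)\in W\}$ and $\{u'\mid(0,u')\in W\}$ of $\F^N$ have codimension at most $t$, so the dot product between them has rank at least $N-2t\ge2^d$. Choose vectors $u_j$ in the first and $u'_j$ in the second, for $j\in[2^d]$, with $u_j\cdot u'_l=1$ exactly when $j=l$. Since $\eps_i^2=\eps_i$, each monomial of $f$ is a product of two non-constant monomials of degree at most $\delta$. Thus $f=\sum_jf_jf_j'$ with at most $2^d$ such products, and we take $\eta=(\sum_jf_ju_j,\sum_jf'_ju'_j)$.
\end{proof}

Call a permutation of $\F^D$ \emph{triangular} if it adds to each coordinate an affine function of the preceding coordinates. These permutations form a group.

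\begin{theorem}\label{big-gadget}
For every $r\ge1$ there is a gadget with $d$ sides that is $r$-flexible for every family violating a function $\F^d\to\F$ of degree at most four. Moreover, $X=\F^D$ for some $D$, and $G$ is the group of triangular permutations.
\end{theorem}

\begin{proof}
Let $N=2^{r+2}+2^d$. For $b=(b_1,\ldots,b_{2N})\in Y^{2N}$, put $\hat q(b)=(q(b_1),\ldots,q(b_{2N}))\in Y$. Let $X=Y^{2N}\times Y\times Y^{2N}\times\F$, with the coordinates in this order, and define
\[
F(b,y,c,s)=q(y+\hat q(b))+c\cdot b+s,\qquad \varphi(x_1,\ldots,x_d)=F(x_1+\cdots+x_d).
\]
Let $f$ have degree at most four and satisfy~\eqref{witness}, and let $\sum_i|S_i|\le r$. The span $S$ of $\bigcup_iS_i$ has at most $2^r$ elements. We will find a linear map $t\colon\F^d\to X$ and, for each $\eps\in\F^d$, a linear triangular permutation $\Lambda_\eps$ fixing $S$ pointwise, such that
\begin{equation}\label{symmetry}
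F(\Lambda_\eps x+t(\eps))=F(x)+f(\eps)\qquad\text{for all }x\in X.
\end{equation}

Consider the subspaces
\begin{align*}
W&=\{z\in Y\mid \beta(z,y)=\beta(z,\hat q(b))=0\text{ for all }(b,y,c,s)\in S\},\\
W_j&=\{z\in Y\mid \beta(z,b_j)=c_j\cdot z=0\text{ for all }(b,y,c,s)\in S\}\qquad(j\in[2N]).
\end{align*}
Each has codimension at most $2^{r+1}$. Lemma~\ref{embed} with $\delta=2$ gives $\eta\colon\F^d\to W$ with $q\circ\eta=f$. Applying the lemma with $\delta=1$ to the $j$th coordinate $\eta_j$ of $\eta$ gives a linear map $a_j\colon\F^d\to W_j$ with $q\circ a_j=\eta_j$. So $a=(a_1,\ldots,a_{2N})$ is linear and $\hat q\circ a=\eta$. We put $t(\eps)=(a(\eps),0,0,0)$.

Fix $\eps$, and abbreviate $a(\eps)$ and $\eta(\eps)$ to $a$ and $\eta$. Let $S'\subseteq Y^{2N}$ be the space of first components of the members of $S$. The linear map $\kappa(b)=(\beta(a_j,b_j))_{j\in[2N]}$ vanishes on $S'$, and
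\[
\hat q(b+a)=\hat q(b)+\eta+\kappa(b).
\]
The function $b\mapsto\beta(\eta,\hat q(b))$ has degree at most two and also vanishes on $S'$. Write it as a multilinear polynomial in linear coordinates in which $S'$ is a coordinate subspace. Every monomial then contains a coordinate that vanishes on $S'$. So the function is a sum of terms $\lambda(b)\,(z\cdot b)$, where $\lambda$ is a linear form vanishing on $S'$ and $z\in Y^{2N}$; a linear monomial is treated as its own square. Summing the corresponding maps $b\mapsto\lambda(b)z$, we obtain a linear map $\mu\colon Y^{2N}\to Y^{2N}$ that vanishes on $S'$ and satisfies
\[
\mu(b)\cdot b=\beta(\eta,\hat q(b)).
\]
Define
\[
\Lambda_\eps(b,y,c,s)=\bigl(b,\ y+\kappa(b),\ c+\mu(b),\ s+\beta(\eta,y)+(c+\mu(b))\cdot a\bigr).
\]
This map is linear and triangular. It fixes $S$ pointwise, because $\kappa(b)$, $\mu(b)$, $\beta(\eta,y)$ and $c\cdot a$ all vanish there. For $x=(b,y,c,s)$ we have
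\begin{align*}
F(\Lambda_\eps x+t(\eps))&=q(y+\hat q(b)+\eta)+(c+\mu(b))\cdot b+s+\beta(\eta,y)\\
&=F(x)+q(\eta)+\beta(\eta,y+\hat q(b))+\mu(b)\cdot b+\beta(\eta,y)\\
&=F(x)+f(\eps),
\end{align*}
which proves~\eqref{symmetry}.

Finally, write $t(\eps)=\sum_i\eps_it_i$, and let $g^m_i(x)=\Lambda_{\eps^m}x+\eps_i^mt_i$. Then
\[
\textstyle\sum_ig_i^m(x_i)=\Lambda_{\eps^m}\bigl(\sum_ix_i\bigr)+t(\eps^m).
\]
Since $f(\eps^m)=1$, equation~\eqref{symmetry} shows that $g^m$ is a switch. For $x\in S_i$ we have $g_i^m(x)=x+\eps_i^mt_i$. By~\eqref{witness} and projectivity, applied to the map $\F\to X$ that sends $0$ to $x$ and $1$ to $x+t_i$, we get $p_X(g^1_i(x),\ldots,g^n_i(x))=x$.
\end{proof}

\section{Hiding the twist}\label{sec:CFI}

We now place a gadget on each edge of a grid, and show that $\cP$-closed quantifiers cannot detect the parity of the number of twisted vertices.

\subsection{CFI construction}

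Fix $k\ge1$ and a gadget $(X,G,\varphi)$ with $d$ sides. Let $(V,E)$ be the toroidal grid with $2k+2$ rows and $2k+2$ columns. As the side length is even, it has a proper edge colouring with four colours. Let $e_j(v)$ be the edge of colour $j\in[4]$ at $v$. The group $\cG=G^{E\times[d]}$ acts on $\Omega=V\times[d]\times X^4$ by
\[
\pi\cdot(v,i,\vec x)=\bigl(v,i,(\pi_{e_j(v),i}(x_j))_{j\in[4]}\bigr).
\]
For $g\in G^d$ and $e\in E$, let $g[e]\in\cG$ have component $g_i$ at $(e,i)$ for each $i$, and the identity elsewhere. If $\cG$ acts on a set $A$, we say that $o\in\Omega$ \emph{supports} $a\in A$ if every member of $\cG$ that fixes $o$ fixes $a$. In that case $\pi\cdot a$ depends only on $\pi\cdot o$.

We will use the construction in several vocabularies, so we isolate the properties that matter.

\begin{definition}\label{system}
A \emph{CFI system} consists of structures $\mA_U$, for $U\subseteq V$, with a common universe $A$, an action of $\cG$ on $A$, and a map $\loc\colon A\to V$, such that:
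\begin{enumerate}
\item each $a\in A$ is supported by an element of $\Omega$ with first component $\loc(a)$;
\item $\mA_U$ and $\mA_{U\sd\{v\}}$ have the same tuples over $A\setminus\loc^{-1}(v)$;
\item if $g$ is a switch and $e=\{u,v\}$ is an edge, then $g[e]$ is an isomorphism $\mA_U\to\mA_{U\sd e}$.
\end{enumerate}
\end{definition}

The basic example is designed for the following class.

\begin{definition}
Let $\mA$ have binary relations $\sim_1,\ldots,\sim_4$ and $d$-ary relations $R_0,R_1$. Take an unknown $z_j(\vec a)$ for each $j\in[4]$ and $\vec a\in A^d$. We put $\mA$ in $\LIN_d$ if the following equations have a common solution over $\F$:
\begin{itemize}
\item $z_1(\vec a)+\cdots+z_4(\vec a)=c$, whenever $\vec a\in R_c$;
\item $z_j(\vec a)=z_j(\vec b)$, whenever $a_i\sim_jb_i$ for all $i\in[d]$.
\end{itemize}
\end{definition}

The class $\LIN_d$ is decidable in polynomial time by Gaussian elimination, and it is closed downwards under $\le$.

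Define $\mA^0_U$ on the universe $\Omega$ as follows. Put $(v,i,\vec x)\sim_j(v',i',\vec x')$ if $e_j(v)=e_j(v')$, $i=i'$ and $x_j=x'_j$. The relation $R_c$ consists of the tuples $((v,1,\vec x^1),\ldots,(v,d,\vec x^d))$ with
\begin{equation}\label{vertex}
\chi_U(v)+\sum_{j\in[4]}\varphi(x^1_j,\ldots,x^d_j)=c,
\end{equation}
where $\chi_U$ is the characteristic function of $U$.

\begin{lemma}\label{parity}
The structures $\mA_U^0$ form a CFI system. Moreover, $\mA^0_\emptyset\in\LIN_d$, and $\mA^0_{\{v_0\}}\notin\LIN_d$ for every $v_0\in V$.
\end{lemma}

\begin{proof}
Let $\loc$ be the first projection. Conditions 1 and 2 are immediate. All of $\cG$ preserves the relations $\sim_j$. If $g$ is a switch, then $g[e]$ adds $1$ to exactly one summand of~\eqref{vertex} at each end of $e$, and changes nothing at the other vertices. This gives condition 3.

For $U=\emptyset$, we obtain a solution by letting $z_j(\vec a)$ be the value of $\varphi$ on the $j$th $X$-components of $a_1,\ldots,a_d$. For $U=\{v_0\}$, fix $x\in X$ and let $\vec a_v=((v,i,(x,x,x,x)))_{i\in[d]}$. The equations require $\sum_jz_j(\vec a_v)=\chi_U(v)$, and $z_j(\vec a_u)=z_j(\vec a_v)$ for each edge $\{u,v\}$ of colour $j$. Summing over $v$ gives $0=1$.
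\end{proof}

\subsection{Moving the twist}

Fix a CFI system. For an assignment $\alpha$ in $A$, let $\loc(\alpha)$ be the set of locations of its values. Moving the twist along an edge may change a definable relation. The key point is that it does not change the closure of that relation.

\begin{lemma}\label{move}
Suppose that the gadget is $r$-flexible for $\cP$. Let $\psi$ be a formula, $\alpha$ an assignment and $\vec y$ a tuple of at most $r$ distinct variables, and put $R_U=\{\vec a\mid(\mA_U,\alpha[\vec a/\vec y])\models\psi\}$. If the edge $e$ has no end in $\loc(\alpha)$, then $\Gamma_\cP(R_U)=\Gamma_\cP(R_{U\sd e})$ for every $U$.
\end{lemma}

\begin{proof}
Let $\vec a\in R_U$, and choose a support $(v,i,\vec x)$ for each component of $\vec a$. If $e=e_j(v)$ for some $j$, put $x_j$ into $S_i$. The resulting sets satisfy $\sum_i|S_i|\le r$. Let $g^1,\ldots,g^n$ be switches as in Definition~\ref{gadget}. Each $g^m[e]$ is an isomorphism $\mA_U\to\mA_{U\sd e}$, and by condition~1 it fixes the values of $\alpha$. Hence $g^m[e]\cdot\vec a\in R_{U\sd e}$.

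We claim that $p_A(g^1[e]\cdot a,\ldots,g^n[e]\cdot a)=a$ for each component $a$ of $\vec a$. Let $(v,i,\vec x)$ be its chosen support. If $v\notin e$, all the arguments equal $a$. If $e=e_j(v)$, then $g[e]\cdot a$ depends only on $g_i(x_j)$. So there is a function $h\colon X\to A$ with $h(g_i(x_j))=g[e]\cdot a$ for all $g\in G^d$, and in particular $h(x_j)=a$. The claim follows by applying $h$ to the equation $p_X(g_i^1(x_j),\ldots,g_i^n(x_j))=x_j$.

Thus $R_U\subseteq p(R_{U\sd e})$. The same holds with $U$ and $U\sd e$ exchanged, so the closures coincide.
\end{proof}

The next proof combines this with the usual escape of a robber along the rows and columns of a grid. It could be phrased in the pebble game of~\cite{DH}, but a direct induction is shorter and treats many families at once.

\begin{theorem}\label{equivalence}
Let $r\ge1$, let the gadget be $r$-flexible for each family in a non-empty collection $\Pi$, and let $\bQ=\bQ_r\cap\bigcup_{\cP\in\Pi}\bQ_\cP$. Then, in any CFI system, $\mA_\emptyset$ and $\mA_{\{v_0\}}$ satisfy the same sentences of $\Lk(\bQ)$.
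\end{theorem}

\begin{proof}
Call a vertex \emph{safe} for $\alpha$ if its row does not meet $\loc(\alpha)$. We prove by induction on $\psi\in\Lk(\bQ)$ that
\[
(\mA_U,\alpha)\models\psi\iff(\mA_{U\sd\{v\}},\alpha)\models\psi
\]
for all $U$, all assignments $\alpha$ to some of the $k$ variables including the free ones, and all $v$ safe for $\alpha$. The theorem is the case $\alpha=\emptyset$.

Atomic formulas are covered by condition 2, and the connectives are immediate. The quantifier ``for no $x$'' is unary and $\cP$-closed for every $\cP$, so first-order quantification needs no separate treatment. Let $\psi=Q_\cK\vec y_1,\ldots,\vec y_t\,\cI$, where $Q_\cK\in\bQ_r$ is $\cP$-closed for some $\cP\in\Pi$. Fix a formula $\psi_j$ of $\cI$, and define the relations $R_U$ from $\psi_j$, $\vec y_j$ and $\alpha$ as in Lemma~\ref{move}.

Let $\vec a\in R_U$. The set $\loc(\alpha)\cup\loc(\alpha[\vec a/\vec y_j])$ has at most $2k$ vertices, so it misses some row and some column. Let $w$ be their common vertex. It is safe for $\alpha[\vec a/\vec y_j]$, so $\vec a\in R_{U\sd\{w\}}$ by the induction hypothesis. There is a path from $w$ to $v$ that follows the column of $w$ and then the row of $v$, and it avoids $\loc(\alpha)$. Applying Lemma~\ref{move} to each of its edges gives
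\[
\vec a\in\Gamma_\cP(R_{U\sd\{w\}})=\Gamma_\cP(R_{U\sd\{v\}}).
\]
As $j$ and $\vec a$ were arbitrary, $\cI(\mA_U,\alpha)\le\Gamma_\cP(\cI(\mA_{U\sd\{v\}},\alpha))$. By~\eqref{closure}, this proves the implication from right to left. The converse follows on replacing $U$ by $U\sd\{v\}$.
\end{proof}

\subsection{Inexpressibility}

We can now prove the main result.

\begin{theorem}\label{main}
For every $d\ge2$, the polynomial-time class $\LIN_d$ is not definable in $\Lw(\bV_d)$.
\end{theorem}

\begin{proof}
Given $k$, take the gadget of Theorem~\ref{big-gadget} with $r=k$. By Lemma~\ref{parity}, the class $\LIN_d$ separates $\mA^0_\emptyset$ from $\mA^0_{\{v_0\}}$. By Theorem~\ref{equivalence}, no sentence of $\Lk(\bV_d)$ does.
\end{proof}

Lemma~\ref{violate} now gives the following.

\begin{corollary}\label{consequences}
(a) $\LIN_2$ is not definable in $\Lw(\bQ_\cM)$.

(b) For every $\ell\ge2$, $\LIN_\ell$ is not definable in $\Lw(\bQ_{\cE_\ell})$.

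(c) If $\cP$ is a non-trivial $n$-ary family with $n\le30$, then $\LIN_n$ is not definable in $\Lw(\bQ_\cP)$.
\end{corollary}

The arities in (a) and (b) are optimal, because $\Lw(\bQ_\cM)$ defines all unary quantifiers and $\Lw(\bQ_{\cN_\ell})$ defines all of $\bQ_{\ell-1}$~\cite{DH}. It is also shown in~\cite{DH} that every downwards closed class of arity $\ell$ is $\cN_{\ell+1}$-closed. So (b) gives a quantifier in $\bQ_{\cN_{\ell+1}}$ that is undefinable even from $\bQ_{\cE_\ell}$, and the logics $\Lw(\bQ_{\cE_\ell})$ form a strict hierarchy.

When the arity of the quantifiers is bounded, no hypothesis on the degree is needed.

\begin{theorem}\label{bounded}
Let $\cP$ be any family and let $r\ge2$. If $\cP$ preserves every $r$-ary Boolean relation, then $\Lw(\bQ_\cP\cap\bQ_r)\equiv\Lw(\bQ_r)$. Otherwise $\Lw(\bQ_\cP\cap\bQ_r)$ does not define $\LIN_r$, and is therefore strictly weaker than $\Lw(\bQ_r)$. The second case holds for every non-trivial $n$-ary family and every $r\ge n$.
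\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{no-violation}. The second follows from Lemma~\ref{parity} and Theorem~\ref{equivalence}, applied for each $k$ to the gadget of Lemma~\ref{small-gadget} with $d=r$. The last follows from Lemma~\ref{violate}(b) by adding dummy variables.
\end{proof}

\section{Constraint satisfaction problems}\label{sec:CSP}

We next ask which classes $\CSP(\mB)$ are definable. Standard reductions cannot be used freely, since an auxiliary element attached to points on two different sides need not have a support. We arrange that auxiliary elements are needed only within one side.

\subsection{Satisfiability}

Fix $k$ and $d\ge2$, and take the gadget of Theorem~\ref{big-gadget} with $r=k$. The group $G$ of triangular permutations of $X=\F^D$ acts also on the tree of binary words of length at most $D$. We define a propositional formula $\Phi_U$. Its variables are the elements $(v,i,\vec x)$ of $\Omega$, and the triples $(e,i,w)$ with $e\in E$, $i\in[d]$ and $w$ such a word. In both cases $i$ is the \emph{side} of the variable. The group $\cG$ acts on the triples through its component at $(e,i)$. The \emph{inner clauses} are:
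\begin{itemize}
\item $(e,i,w)$, where $w$ is the empty word;
\item $(e,i,w)\to(e,i,w0)\lor(e,i,w1)$ for $|w|<D$, listed with both orders of the disjuncts;
\item $\bigwedge_{j\in[4]}(e_j(v),i,x_j)\to(v,i,\vec x)$.
\end{itemize}
The \emph{cross clauses} are $\lnot a_1\lor\cdots\lor\lnot a_d$, for each tuple $\vec a$ in the relation $R_1$ of $\mA_U^0$.

The inner clauses do not depend on $U$ and are permuted by $\cG$. The variables of each inner clause have a common support. For the second kind, take $(v,i,\vec x)$ with $e=e_j(v)$ and $x_j$ extending $w$: a triangular permutation that fixes $x_j$ fixes $w$ and both its children. The same choice works for the first kind, and for the third we take the conclusion.

We make one adjustment. Any clause can be expressed, with auxiliary variables, by \emph{positive} clauses $x\lor y\lor z$ and \emph{negative} clauses $\lnot x\lor\lnot y\lor\lnot z$, where variables may repeat. Fix such an expression for each of the three kinds, and replace each inner clause by its own copy of the expression. The new variables inherit the side and the support of the clause they replace, and $\cG$ permutes the copies. From now on the inner clauses of $\Phi_U$ are these positive and negative clauses.

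\begin{lemma}\label{sat}
The formulas $\Phi_U$, regarded as structures on their variables, form a CFI system. The formula $\Phi_\emptyset$ is satisfiable, and $\Phi_{\{v_0\}}$ is not.
\end{lemma}

\begin{proof}
Locate $(v,i,\vec x)$ at $v$, and every other variable at the vertex of one of its supports. The conditions of Definition~\ref{system} follow from the observations above and Lemma~\ref{parity}.

For satisfiability we may use the original inner clauses. To satisfy $\Phi_\emptyset$, make true exactly the variables whose last component contains no $1$. Conversely, a satisfying assignment of $\Phi_U$ yields words $x_{e,i}\in X$ such that all the variables $(e,i,x_{e,i})$ are true. Then the variables $(v,i,(x_{e_j(v),i})_{j\in[4]})$ are true too. The cross clauses give $\sum_{e\ni v}\varphi(x_{e,1},\ldots,x_{e,d})=\chi_U(v)$ for every $v$. Summing over $v$ shows that $|U|$ is even.
\end{proof}

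We regard $\ell$-SAT as the CSP of the Boolean template whose relations are those defined by clauses with at most $\ell$ literals.

\begin{theorem}
For $\ell\ge3$, $\ell$-SAT is not definable in $\Lw(\bV_\ell)$. It is definable in $\Lw(\bQ_{\cE_m})$ if, and only if, $m>\ell$.
\end{theorem}

\begin{proof}
The first statement follows from Lemma~\ref{sat} and Theorem~\ref{equivalence}. If $m\le\ell$, then $\bQ_{\cE_m}\subseteq\bV_\ell$. If $m>\ell$, then $\Lw(\bQ_{\cN_m})$ already defines every class of arity $\ell$.
\end{proof}

\subsection{Undefinable templates}

For the rest of the section we consider the Maltsev family. Let $\mB$ be a core. A relation on $B$ is \emph{invariant} if it is preserved by all idempotent polymorphisms of $\mB$. Singletons are invariant, and invariance is kept by conjunction and existential quantification. A relation $O$ is \emph{expressible} if there are a structure $\mD$ containing $\mB$ and a tuple $\vec z$ of distinct elements of $D\setminus B$ such that
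\[
O=\{h(\vec z)\mid h\colon\mD\to\mB\text{ is a homomorphism fixing }B\text{ pointwise}\}.
\]
The following is the standard indicator construction (see~\cite{BartoKW17}).

\begin{lemma}\label{indicator}
A non-empty invariant relation in which no two coordinates are identically equal is expressible.
\end{lemma}

\begin{proof}
List the $n$ tuples of the relation as the rows of a matrix, and let $\vec z$ be its columns, viewed as elements of $B^n$. The idempotent polymorphisms $\mB^n\to\mB$ send $\vec z$ exactly to the listed tuples. Start with the disjoint union of $\mB^n$ and $\mB$. For each $c\in B$, add the tuples obtained from those of $\mB$ by replacing $c$ with $(c,\ldots,c)$. As $\mB$ is a core, this forces a homomorphism that fixes $B$ pointwise to send $(c,\ldots,c)$ to $c$, and it imposes nothing else.
\end{proof}

\begin{definition}\label{zigzag}
A \emph{zigzag} in $\mB$ consists of a relation $R$ of $\mB$, viewed after a permutation of coordinates as a subset of $B^s\times B^t$ with $s,t\ge1$, sets $S\subseteq B^s$ and $T\subseteq B^t$, and tuples $a_0,a_1\in B^s$ and $b_0,b_1\in B^t$, such that:
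\begin{enumerate}
\item $(a_1,b_0),(a_0,b_0),(a_0,b_1)\in R$ and $R\cap(S\times T)=\emptyset$;
\item some expressible $O_S\subseteq(B^s)^3$ contains all triples over $\{a_0,a_1\}$ in which $a_1$ occurs, and every triple in $O_S$ has a component in $S$;
\item some expressible $O_T\subseteq(B^t)^3$ has the same properties for $b_0,b_1$ and $T$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{zigzag-hard}
If the core $\mB$ has a zigzag, then $\CSP(\mB)$ is not definable in $\Lw(\bQ_\cM)$.
\end{proposition}

\begin{proof}
Take $\Phi_U$ with $d=2$, and build a structure $\mA_U$, starting from a copy of $\mB$. For each variable $z$, add an $s$-tuple $\vec x_z$ and a $t$-tuple $\vec y_z$ of new elements, and put $(\vec x_z,\vec y_z)$ in $R$. For each positive inner clause on side 1 and each negative inner clause on side 2, impose $O_S$ on the tuples $\vec x_z$ of its three variables. This means attaching a fresh copy of the structure that expresses $O_S$, along these tuples and the copy of $\mB$. For each remaining inner clause, impose $O_T$ on the tuples $\vec y_z$. For each cross clause $\lnot z\lor\lnot z'$, with $z$ on side 1, put $(\vec x_z,\vec y_{z'})$ in $R$.

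Let $\cG$ fix the copy of $\mB$, whose elements we locate arbitrarily. All other elements inherit the action, a support and a location from the variable or inner clause they belong to. Cross clauses add no elements, so we again have a CFI system. By Lemma~\ref{sat} and Theorem~\ref{equivalence}, it remains to show that $\mA_U\in\CSP(\mB)$ exactly when $\Phi_U$ is satisfiable.

Given a satisfying assignment, map $(\vec x_z,\vec y_z)$ to $(a_1,b_0)$ if $z$ is a true variable on side 1 or a false variable on side 2, and to $(a_0,b_1)$ otherwise. This respects $R$, $O_S$ and $O_T$ wherever they were imposed, so it extends to a homomorphism.

Conversely, let $h\colon\mA_U\to\mB$ be a homomorphism. As $\mB$ is a core, we may assume that $h$ fixes the copy of $\mB$ pointwise. Make $z$ on side 1 true if $h(\vec x_z)\in S$, and $z$ on side 2 true if $h(\vec y_z)\in T$. Make all other variables false. The positive inner clauses hold by conditions 2 and 3 of Definition~\ref{zigzag}. So do the negative ones, since $h(\vec x_z)\in S$ and $h(\vec y_z)\in T$ exclude each other. The cross clauses hold because $R\cap(S\times T)=\emptyset$.
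\end{proof}

We now find zigzags in graphs. The first part of the proof adapts the absorption argument of Barto and Kozik~\cite{BartoKozik}. The blocking sets below are the cube term blockers of~\cite{MMM}.

\begin{lemma}\label{graph-zigzag}
Every undirected graph that is a core, has no loop and is not bipartite has a zigzag.
\end{lemma}

\begin{proof}
Let $C$ be a minimal invariant set of vertices that induces a non-bipartite graph. We work in this induced graph, with the idempotent polymorphisms restricted to $C$, and write $N(S)$ for the set of neighbours of $S$. The component of a vertex on an odd cycle consists of the ends of the walks of a fixed large length from that vertex, and so is invariant. Hence $C$ is connected, and any two vertices are joined by walks of every sufficiently large length.

For an $n$-ary operation $f$, put $f_i[S]=\{f(\vec a)\mid\vec a\in C^n,\ a_i\in S\}$. If $f$ is idempotent, this set contains $S$. Call a non-empty $S\subseteq C$ \emph{blocking} if for every idempotent polymorphism $f$ there is an $i$ with $f_i[S]=S$. If $S$ is blocking, then $S$ and $C^3\setminus(C\setminus S)^3$ are invariant. Also $N(S)$ is blocking, with the same indices, as one sees by choosing a neighbour of each argument.

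\emph{There is a proper blocking set.} Suppose not. For each non-empty $S\subsetneq C$, choose $f^S$ with $f^S_i[S]\supsetneq S$ for all $i$. Let $f*g$ be obtained by substituting copies of $g$, on disjoint variables, for all arguments of $f$. Then $(f*g)_{(i,j)}[S]=f_i[g_j[S]]$. Composing all the $f^S$ in this way, and repeating this $|C|$ times, gives an idempotent polymorphism $t$ with $t_i[\{c\}]=C$ for all $i$ and $c$.

Let $j\ge1$ be largest such that the relation $P$ of being joined by a walk of length $j$ is not $C^2$. Any two vertices have a common $P$-neighbour. If all vertices have a common $P$-neighbour, put $P'=P$. Otherwise take a smallest set $\{c_1,\ldots,c_m\}$ with no common $P$-neighbour, so that $m\ge3$, and let $P'(x,y)$ say that $x,y,c_3,\ldots,c_m$ have one. In both cases $P'$ is symmetric and invariant, and $Z=\{x\mid P'(x,y)\text{ for all }y\in C\}$ is a non-empty proper invariant subset of $C$.

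The set $Z$ is \emph{absorbing}: $t(\vec a)\in Z$ whenever all entries of $\vec a$, except possibly one entry $a_i$, lie in $Z$. Indeed, given $y\in C$, choose $\vec b$ with $b_i\in Z$ and $t(\vec b)=y$. Then $P'(a_l,b_l)$ holds for all $l$, and hence so does $P'(t(\vec a),y)$. Choosing neighbours of the arguments shows that $N(Z),N^2(Z),\ldots$ are absorbing too. Let $Z'$ be the last of $Z,N(Z),N^2(Z),\ldots$ that differs from $C$. Since $N(Z')=C$, the set $Z'$ contains an edge $\{u,v\}$. Start from $t(u,\ldots,u)$ and move the arguments from $u$ to $v$ one at a time along a walk of even length, while the other arguments go back and forth along this edge. The values of $t$ form a walk of even length from $u$ to $v$ inside $Z'$. So the invariant set $Z'$ is not bipartite, contrary to the choice of $C$.

\emph{There is an independent blocking set.} A proper blocking set $S'$ is bipartite, by the choice of $C$. If it has no edge, we are done. Otherwise let $S$ be one side of a component of $S'$ that has an edge. Suppose that $f_i[S']=S'$ and $a_i\in S$. Choose walks of a common even length from $a_i$ to each $a_l$, with the $i$th walk inside $S'$. Applying $f$ gives a walk of even length inside $S'$ from $a_i$ to $f(\vec a)$. Hence $f(\vec a)\in S$, and $S$ is blocking.

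Finally, let $S$ be independent and blocking. The blocking sets $S\subseteq N^2(S)\subseteq N^4(S)\subseteq\cdots$ eventually equal $C$. Let $T$ be the last of them with no edge to $S$. Then there is a walk $a_1,b_0,a_0,b_1$ with $a_1\in S$ and $b_1\in T$. The relations $O_S=C^3\setminus(C\setminus S)^3$ and $O_T=C^3\setminus(C\setminus T)^3$ are expressible by Lemma~\ref{indicator}, and they complete the zigzag.
\end{proof}

\subsection{Definable templates}

Our upper bound rests on one theorem from Zhuk's proof of the dichotomy. Fix an idempotent WNU operation $w$ on a finite set $B$, and call a set or relation \emph{closed} if $w$ preserves it. An \emph{instance} has variables $x$ with closed domains $D_x\subseteq B$, and constraints given by closed relations on these domains. We use the following terms from~\cite{Zhuk20}.

A relation on some of the variables is \emph{subdirect} if it projects onto each of their domains. A \emph{path} is a sequence $x_0,C_1,x_1,\ldots,C_l,x_l$ in which the constraint $C_i$ involves $x_{i-1}$ and $x_i$. It \emph{connects} $b_0$ to $b_l$ if there are values $b_1,\ldots,b_{l-1}$ such that each $C_i$ has a tuple with $x_{i-1}=b_{i-1}$ and $x_i=b_i$. An instance is:
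\begin{itemize}
\item \emph{cycle-consistent} if its constraints are subdirect and every path from a variable $x$ to itself connects each $b\in D_x$ to itself;
\item \emph{linked} if, for each variable $x$ occurring in a constraint, any two members of $D_x$ are connected by some path from $x$ to itself;
\item \emph{fragmented} if its constraints split into two non-empty sets with no common variable;
\item \emph{irreducible} if every instance formed from projections of its constraints, with the same domains, is fragmented, or is linked, or has a subdirect set of solutions.
\end{itemize}

\begin{theorem}[Zhuk~\cite{Zhuk20}]\label{zhuk}
Let $\Theta$ be a cycle-consistent irreducible instance with non-empty domains and no solution. Then there is an instance with the same domains and no solution, in which every constraint is preserved by $\cM$ and is implied by a single constraint of $\Theta$ involving all its variables.
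\end{theorem}

In Zhuk's terminology, preservation by $\cM$ is the parallelogram property. Section~3 of~\cite{Zhuk20} shows that $\Theta$ can be weakened to a crucial instance that remains cycle-consistent and irreducible. Section~9 shows that the constraints of such an instance have the parallelogram property; we use the case in which the domains are not reduced. See also~\cite{Zhuk24}.

It follows that a cycle-consistent irreducible instance has a solution if, and only if, it has one after each constraint relation $R$ is replaced by $\Gamma_\cM(R)$. A relaxation of this kind is used algorithmically in~\cite{Zhuk18}. What we must add is a definable way of reaching the two hypotheses, with no arbitrary choices.

\begin{theorem}\label{wnu}
If $\mB$ has a WNU polymorphism, then $\CSP(\mB)$ is definable in $\Lw(\bQ_\cM)$. A single $\cM$-closed CSP quantifier suffices.
\end{theorem}

\begin{proof}
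Passing to the core, we may assume that the polymorphism $w$ is idempotent. Let $\mB^*$ have universe $B$ and all relations preserved by $\cM$ whose arity is at most the maximum arity of $\mB$. Then $Q=Q_{\CSP(\mB^*)}$ is $\cM$-closed.

Let $\mA$ be an input structure, let $Y\subseteq A$, and let $D$ assign a closed, possibly empty, set $D_a\subseteq B$ to each $a\in A$. We define an instance $\Theta(Y,D)$ with variables $Y$ and domains $D_y$. It has a constraint for each $R$ and each $\vec a\in R^\mA$ that meets $Y$. This constraint consists of the restrictions to $Y$ of those maps $h$ on the components of $\vec a$ for which $h(\vec a)\in R^\mB$ and $h(a_i)\in D_{a_i}$ for all $i$.

We represent $Y$ and $D$ by unary predicates. By induction on $j$, we find a sentence of $\Lw(Q)$ that expresses solvability of $\Theta(Y,D)$ whenever $|D_y|\le j$ for all $y\in Y$. The theorem is the case in which $j=|B|$, $Y=A$ and every $D_a$ is $B$. For $j=0$, the sentence says that $Y$ is empty.

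Let $j>0$, $x\in Y$ and $b\in D_x$. Replace $D_x$ by $\{b\}$, and then repeatedly delete from each $D_y$, $y\in Y$, the values that do not extend to a tuple of some current constraint on $y$. Call the result $D^{x,b}$. Its sets are closed, the constraints of $\Theta(Y,D^{x,b})$ are subdirect, and no solution with $x=b$ has been lost. Put
\[
Y^{x,b}=\{y\in Y\mid D_y^{x,b}\ne D_y\}.
\]
Say that $b$ \emph{survives} at $x$ if $\Theta(Y^{x,b},D^{x,b})$ has a solution. The domains of this instance have size less than $j$, so the induction hypothesis applies to it. Every value taken by a solution of $\Theta(Y,D)$ survives.

Simultaneously replace each $D_x$, $x\in Y$, by the least closed set containing the values that survive at $x$, and repeat until nothing changes. This does not alter the set of solutions. If some $D_x$ with $x\in Y$ is now empty, there is no solution. Otherwise, we claim, $\Theta=\Theta(Y,D)$ is cycle-consistent and irreducible. Note that a closed subset of $D_x$ that contains the survivors is now all of $D_x$.

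If $b$ survives at $x$, then $D_y^{x,b}$ is non-empty for all $y\in Y$. So $b$ extends to a tuple of each constraint on $x$. Moreover, any path from $x$ to itself can be followed from $b$ inside the sets $D^{x,b}_y$, and must then end in $b$. For a fixed constraint or path, the values with the respective property form a closed set. Thus $\Theta$ is cycle-consistent.

Let $\Theta'$ be formed from projections of constraints of $\Theta$, and suppose that it is neither fragmented nor linked. Let $Y'$ be the set of variables in its constraints. Form a graph on the pairs $(y,c)$ with $y\in Y'$ and $c\in D_y$, joining two pairs if they occur together in a tuple of a constraint of $\Theta'$. Every component meets every domain, since $\Theta'$ has subdirect constraints and is not fragmented. There are at least two components, since it is not linked. Let $b$ survive at $x\in Y'$. Following a path of $\Theta'$ from $y\in Y'$ to $x$ shows that all pairs $(y,c)$ with $c\in D_y^{x,b}$ lie in the component of $(x,b)$. Hence $Y'\subseteq Y^{x,b}$, and a solution of $\Theta(Y^{x,b},D^{x,b})$ gives a solution of $\Theta'$ with $x=b$. The values taken by $x$ in solutions of $\Theta'$ form a closed set, so they exhaust $D_x$. This proves the claim.

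By Theorem~\ref{zhuk}, it remains to test the instance obtained from $\Theta$ by applying $\Gamma_\cM$ to its constraints. This is an instance of $\CSP(\mB^*)$ on the universe $A$, and it is first-order definable from $\mA$, $Y$ and $D$. So one application of $Q$ decides it.

Both iterations above update finitely many unary predicates by fixed formulas of $\Lw(Q)$, with at most the parameter $x$. As usual, their stages are definable with a bounded number of variables by reusing variables, and their limits by infinite conjunctions (see~\cite{KV}). This completes the induction.
\end{proof}

\subsection{Two dichotomies}

For graphs, the boundary of definability is that of the Hell--Ne\v set\v ril dichotomy~\cite{HN}.

\begin{theorem}\label{graphs}
Let $\mH$ be an undirected graph. Then $\CSP(\mH)$ is definable in $\Lw(\bQ_\cM)$ if, and only if, $\mH$ is bipartite or has a loop. In particular, $3$-colourability is not definable.
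\end{theorem}

\begin{proof}
If $\mH$ is bipartite or has a loop, its core has at most two vertices and a majority polymorphism, so Theorem~\ref{wnu} applies. Otherwise apply Lemma~\ref{graph-zigzag} and Proposition~\ref{zigzag-hard} to the core.
\end{proof}

Dawar and Hella~\cite{DH} showed that $3$-colourability is $\cN_\ell$-closed, and that an $\cM$-closed system of linear equations is undefinable from $\bQ_{\cN_\ell}$. Combining this with Theorem~\ref{graphs} gives the following.

\begin{corollary}
For every $\ell\ge3$, the logics $\Lw(\bQ_\cM)$ and $\Lw(\bQ_{\cN_\ell})$ are incomparable, and both are strictly weaker than $\Lw(\bQ_{\cE_\ell})$.
\end{corollary}

For Boolean templates the boundary differs from that of tractability. For example, the relation of the NP-complete problem 1-in-3-SAT is preserved by $\cM$. Preservation by $\cM$ accounts for all such exceptions.

\begin{theorem}
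Let $\mB$ have two elements. Then $\CSP(\mB)$ is definable in $\Lw(\bQ_\cM)$ if, and only if, $\mB$ has a WNU polymorphism or is preserved by $\cM$.
\end{theorem}

\begin{proof}
In the first case Theorem~\ref{wnu} applies, and in the second $Q_{\CSP(\mB)}$ is itself $\cM$-closed. Suppose that neither holds. Then $\mB$ has no constant polymorphism, so it is a core. Conjunction, disjunction, majority and minority are WNU operations, so by Post's classification~\cite{Post} all idempotent polymorphisms of $\mB$ are projections. Thus every relation is invariant. Lemma~\ref{indicator} expresses disequality, and hence equality by $\exists z\,(x\ne z\land z\ne y)$. Therefore every non-empty relation is expressible.

Some relation $R$ of $\mB$ is not preserved by $\cM$. Split its coordinates according to which of the two Maltsev identities applies in a witnessing triple of tuples. This gives $(a_1,b_0),(a_0,b_0),(a_0,b_1)\in R$ with $(a_1,b_1)\notin R$, and neither part of the split is empty. Taking $S=\{a_1\}$ and $T=\{b_1\}$ gives a zigzag, and Proposition~\ref{zigzag-hard} applies.
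\end{proof}

\section{Conclusion}

Maltsev-closed quantifiers define every CSP with a WNU polymorphism, as well as some NP-complete ones. Yet they cannot define $3$-colourability, or solvability of linear systems whose unknowns are pairs of elements. The construction behind these lower bounds works for all edge families, and for every family that violates an equation of degree at most four. For quantifiers of bounded arity it works whenever the closure condition is a restriction at all.

The main question left open is whether $\Lw(\bQ_\cP)$ misses a polynomial-time property for \emph{every} non-trivial family $\cP$. Theorem~\ref{main} does not reach this. Consider the $31$-ary family with arguments indexed by the non-zero $\eps\in\F^5$ and five identities, the $i$th of which returns $a$ on the tuple with $b$ where $\eps_i=1$ and $a$ elsewhere. It violates no function of degree at most four, since such a function sums to zero over any affine image of $\F^5$, counted with multiplicity. By Theorem~\ref{equivalence}, it would suffice to find gadgets for such families with a fixed number of sides and arbitrarily large flexibility. A second question is whether, among cores, zigzags are the only obstruction to defining a CSP with Maltsev-closed quantifiers, as they are for graphs and for Boolean templates.

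\end{document}
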